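\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cone}{Cone}

\title{The dual complex of a semi-log canonical surface, one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown proved that for certain log canonical threefold pairs $(X,\Delta)$, the normalization of $\Delta$ and its gluing data determine the dual complex of a dlt minimal model up to PL homeomorphism. We give a short proof. It works directly on the given model, and comes down to recognizing the dual complex of a single fiber as a disk.
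\end{abstract}
\maketitle

\section{Introduction}

The dual complex of a simple normal crossings divisor records how its components meet. The limits that occur in the moduli of surfaces of general type are more singular than this: they are semi-log canonical. To attach a complex to such a degeneration one passes to a dlt minimal model of the total space. De Fernex, Koll\'ar and Xu \cite{dFKX} showed that the PL homeomorphism type of the result is independent of the model, and Koll\'ar and Xu \cite{KX} studied it for Calabi--Yau pairs.

One would like to find this complex from the limit surface alone. Brown \cite{Brown} built a complex $\cC(\Delta)$ out of the normalization of a semi-log canonical surface $\Delta$ and the involution that glues it, and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{Brown}}]\label{main}
Let $\Delta$ be a reduced Cartier divisor on a complex threefold $X$. Assume that $(X,\Delta)$ is log canonical, that $\Delta$ contains all of its lc centers, and that the normalization $D$ of $\Delta$ and its conductor $B$ form a dlt pair. Then for every dlt minimal model $f\colon (X',\Delta')\to(X,\Delta)$, the dual complex $\cD(\Delta')$ is PL homeomorphic to $\cC(\Delta)$.
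\end{theorem}

We keep Brown's plan, which is to present both complexes as a graph with one disk attached for each zero-dimensional lc center. To produce the disks, he changes the model using \cite[Proposition 11]{dFKX}, which rests on weak factorization. He finds a smaller disk using the contractibility theorem \cite[Theorem 2]{dFKX}, which rests on the minimal model program, and he enlarges it by repeated blowups and a limiting argument. He then identifies the attaching map by following the boundary edge by edge.

Our proof needs none of these steps. We use the complex $\cD_x$ whose cells are the connected components of the intersections of the strata of $\Delta'$ with the fiber $f^{-1}(x)$. At a general point of a double curve it is a path. Specializing this path identifies the two graphs and all the attaching maps at once. At a zero-dimensional lc center, $\cD_x$ is a surface with boundary and $H^1(\cD_x,\ZZ)=0$, so it is already the required disk. The inputs are adjunction, Shokurov's connectedness theorem for surfaces, and the rationality of klt singularities.

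Several ingredients have precedents. The valence bound and the propagation of triangles below are versions of arguments in \cite[Lemmas 4.4 and 4.6]{Brown}, and the analysis of links is in the spirit of \cite{KX}. Koll\'ar studies strata through their Stein factorizations in \cite{Sources}. Cohomology vanishing for dual complexes of rational singularities appears in \cite{Stepanov,ABW}. We use no result of \cite{Brown}, \cite{dFKX} or \cite{KX}.

Section \ref{slc} states the facts we quote, Section \ref{dual} introduces $\cD_x$, and Section \ref{result} proves the theorem. Section \ref{example} works out an example, which also settles a point about how the definition of $\cC(\Delta)$ must be read.

\section{Semi-log canonical varieties}\label{slc}

Our terminology is that of \cite{KM,Kollar}, and the hypotheses of Theorem \ref{main} are in force through Section \ref{result}. Thus $f$ is proper and birational, $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor, $(X',\Delta')$ is dlt, and $K_{X'}+\Delta'=f^*(K_X+\Delta)$.

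Since $\Delta$ is Cartier and contains every lc center, $X$ is klt and $f^{-1}(\Delta)=\Delta'$ as sets. Klt singularities are rational \cite[Theorem 5.22]{KM}. Hence $R^1f_*\cO_{X'}=0$, and $X$ and $\Delta$ are Cohen--Macaulay.

At the generic point of a curve in $\Delta$, either $\Delta$ is smooth, and then so is $X$, or $\Delta$ has a node \cite[Theorem 4.15]{KM}. In the second case we speak of a \emph{double curve}. Every one-dimensional lc center is therefore a double curve. The different on $D$ is the conductor, so $K_D+B=(K_X+\Delta)|_D$ and $\Delta$ is semi-log canonical \cite[\S\S4.1, 5.2]{Kollar}. The normalization $B^\nu$ of $B$ carries the gluing involution $\iota$, and $N=B^\nu/\iota$ is the normalization of the union of the double curves. Since $(D,B)$ is dlt, its zero-dimensional lc centers are the \emph{nodes} of $B$, the points where two components of $B$ cross.

A \emph{stratum} is an lc center of $(X',\Delta')$. We use the following standard facts.

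\begin{theorem}[Adjunction, {\cite[Theorems 4.16 and 4.19]{Kollar}}]\label{adj}
The strata of codimension $k$ are the connected components of the intersections of $k$ components of $\Delta'$. Each stratum $W$ is normal and carries a dlt pair $(W,\Delta_W)$ with $K_W+\Delta_W=(K_{X'}+\Delta')|_W$. The lc centers of this pair are the strata properly contained in $W$.
\end{theorem}

\begin{theorem}[Connectedness, {\cite[6.9]{Shokurov}, \cite[Proposition 4.37]{Kollar}}]\label{conn}
Let $(E,\Theta)$ be a dlt surface pair. Let $g\colon E\to T$ be a proper surjection with connected fibers onto a normal variety, with $K_E+\Theta\sim_{\mathbb{Q},g}0$. Suppose that a fiber $F$ meets $\lfloor\Theta\rfloor$ in a disconnected set. Then $F$ contains no zero-dimensional lc center, and every component of $\lfloor\Theta\rfloor$ meeting $F$ dominates $T$.
\end{theorem}

For a stratum $W$, let $W\to\widehat W\to X$ be the Stein factorization. Then $\widehat W$ is normal and finite over $X$, and $K_W+\Delta_W$ is pulled back from $\widehat W$. In particular Theorem \ref{conn} applies to $E\to\widehat E$ for every component $E$ of $\Delta'$.

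If $E$ is the strict transform of a component of $\Delta$, then $\widehat E$ is a component of $D$, and $(E,\Delta_E)\to(\widehat E,B|_{\widehat E})$ is crepant and birational. Comparing lc centers gives, for a point $Q\in\widehat E$,
\begin{equation}\label{node}
Q \text{ is a node of } B \iff \text{some stratum in $E$ is contracted to } Q.
\end{equation}

\section{Dual Complexes}\label{dual}

The complex $\cD=\cD(\Delta')$ has a vertex, edge or triangle for each stratum that is a surface, curve or point. The faces of a cell correspond to the strata containing it. Let $\cD^\circ\subset\cD$ be the subgraph formed by the strata that $f$ does not contract to a point. The images of the remaining strata form the finite set $Z\subset\Delta$ of zero-dimensional lc centers.

For $T$ finite over $X$ and a closed point $x\in X$, write $T_x$ for the set of points of $T$ over $x$.

\begin{definition}
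Let $x\in\Delta$. The complex $\cD_x$ has a simplex $(W,F)$ of dimension $2-\dim W$ for each stratum $W$ and each connected component $F$ of $W\cap f^{-1}(x)$. Its faces are the pairs $(W',F')$ with $W\subset W'$ and $F\subset F'$. Forgetting $F$ defines a map $\rho_x\colon\cD_x\to\cD$, and we set $\cD_x^\circ=\rho_x^{-1}(\cD^\circ)$.
\end{definition}

Equivalently, the cells of $\cD_x$ are the points of the sets $\widehat W_x$, and the face maps are induced by the morphisms $\widehat W\to\widehat W'$. In this way $D_x$ is a set of vertices of $\cD_x^\circ$, just as $\pi_0(D)$ is a set of vertices of $\cD^\circ$.

A stratum contracted to a point $x$ gives exactly one cell of $\cD_x$, and these are all the cells outside $\cD_x^\circ$. So $\cD$ is obtained from $\cD^\circ$ by attaching each $\cD_x$, $x\in Z$, along $\rho_x\colon\cD_x^\circ\to\cD^\circ$:
\begin{equation}\label{glueD}
\cD=\cD^\circ\cup_{\rho}\coprod_{x\in Z}\cD_x .
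\end{equation}

\begin{lemma}\label{cohom}
For every $x\in\Delta$, the complex $\cD_x$ is connected and $H^1(\cD_x,\ZZ)=0$.
\end{lemma}

\begin{proof}
The fiber $\Phi=f^{-1}(x)$ is connected, since $X$ is normal. The exponential map from $f_*\cO_{X'}=\cO_X$ to $f_*\cO_{X'}^*=\cO_X^*$ is surjective in the analytic topology, so $R^1f_*\ZZ$ injects into $R^1f_*\cO_{X'}=0$. Thus $H^1(\Phi,\ZZ)=0$.

As $\Phi\subset\Delta'$, the closed sets $F$ belonging to the vertices of $\cD_x$ cover $\Phi$. The cells of $\cD_x$ are the connected components of their intersections. Hence the bottom row of the Mayer--Vietoris spectral sequence of this cover is the cochain complex of $\cD_x$. It follows that $H^0(\cD_x,\ZZ)=H^0(\Phi,\ZZ)$ and that $H^1(\cD_x,\ZZ)$ injects into $H^1(\Phi,\ZZ)$.
\end{proof}

We need two facts from topology. A compact connected PL surface with nonempty boundary and $H^1=0$ is a PL disk, by the classification of surfaces. A PL homeomorphism between the boundaries of two PL disks extends over the disks, by coning.

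\section{Main Result}\label{result}

We recall the construction of \cite[\S4]{Brown}. For each component $D_i$ of $D$, take the cone over the barycentric subdivision of the dual graph of $B|_{D_i}$. The vertices of the base are the components and the nodes of $B|_{D_i}$. Its edges are the incidences between a node and a component, that is, the points $b\in B^\nu$ over the nodes.

\begin{definition}\label{defC}
The complex $\cC(\Delta)$ is obtained from the disjoint union of these cones by gluing along their bases. Vertices with the same image in $X$ are identified, and the edge $b$ is identified with the edge $\iota b$.
\end{definition}

This is the gluing used in \cite[Proposition 4.2]{Brown} and in the rest of the proof there; see also Section \ref{example}. That $\iota b$ again lies over a node is standard, and is reproved in Proposition \ref{disk}.

The diagram $D\leftarrow B^\nu\to N$ defines graphs in two ways. Taking connected components gives a graph $\cC^\circ$ with vertex set $\pi_0(D)\sqcup\pi_0(N)$ and edge set $\pi_0(B^\nu)$. It is the part of $\cC(\Delta)$ that involves no nodes. Taking the points over $x\in\Delta$ gives a graph $\cG_x$ with vertex set $D_x\sqcup N_x$ and edge set $B^\nu_x$. Sending each point to its component defines a map $\sigma_x\colon\cG_x\to\cC^\circ$.

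The graph $\cG_x$ is connected. Indeed, $D_x$ is the set of analytic branches of $\Delta$ at $x$. Since $\Delta$ is Cohen--Macaulay, any two branches are joined by a chain in which consecutive branches share a curve \cite{Hartshorne}. Such a curve is a branch of a double curve, so it gives a point of $N_x$ adjacent to both.

\begin{proposition}\label{graphs}
There are PL homeomorphisms $\theta\colon\cC^\circ\to\cD^\circ$ and $\theta_x\colon\cG_x\to\cD_x^\circ$, for $x\in\Delta$, such that $\rho_x\theta_x=\theta\sigma_x$. They are the identity on $\pi_0(D)$ and on $D_x$.
\end{proposition}

\begin{proof}
Apart from the strict transforms, every stratum in $\cD^\circ$ maps onto a double curve. Fix a double curve $\Gamma$. Let $B_\Gamma$ and $N_\Gamma$ be the unions of the components of $B^\nu$ and $N$ that dominate it, and let $S_\Gamma=\coprod_{f(W)=\Gamma}\widehat W$. These are smooth curves, finite over $\Gamma$.

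Let $y\in\Gamma$ be general. Then $\cD_y$ is a graph, connected by Lemma \ref{cohom}. The two points of $D_y$ are vertices of valence one, because the maps $(E,\Delta_E)\to(D,B)$ from the strict transforms are isomorphisms over the generic points of $B$. Any other vertex is a general fiber $F$ of a surface $E$ over the curve $\widehat E$. Its valence is at most $\Delta_E\cdot F=-K_E\cdot F\le2$. So $\cD_y$ is a path joining the two points of $D_y$, say with $n$ edges.

A point $b\in B_\Gamma$ over $y$ selects one end of this path. Starting from that end, list its vertices and edges in order as $c_0(b),c_1(b),\dots,c_{2n}(b)$. Then
\begin{equation}\label{rel}
c_k(\iota b)=c_{2n-k}(b),\qquad
\text{and for odd $k$ the ends of $c_k(b)$ are $c_{k\pm1}(b)$.}
\end{equation}
Over a dense open subset of $\Gamma$ the curves $B_\Gamma$ and $S_\Gamma$ are unramified covers, so the path is locally constant in $y$. Thus $n$ is constant, and for $0<k<2n$ the map $c_k$ is a map of covers. By normality and finiteness it extends to a morphism $c_k\colon B_\Gamma\to S_\Gamma$ over $\Gamma$. We let $c_0\colon B_\Gamma\to D$ be the natural map and $c_{2n}=c_0\iota$. The relations \eqref{rel} are equalities of morphisms, so they hold for all $b\in B_\Gamma$. In particular $c_n$ factors through $N_\Gamma$, and we obtain
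\begin{equation}\label{iso}
(c_1,\dots,c_{n-1},c_n)\colon\
\underbrace{B_\Gamma\sqcup\dots\sqcup B_\Gamma}_{n-1}\sqcup\, N_\Gamma
\longrightarrow S_\Gamma .
\end{equation}
This finite morphism of smooth curves is bijective over a general $y$, so it is an isomorphism.

Now let $b\in B_\Gamma$ lie over an arbitrary point $x$. Let $\gamma_b\colon[0,1]\to\cD_x^\circ$ run at constant speed through $c_0(b),\dots,c_n(b)$, stopping at the barycenter of $c_n(b)$. (If $n$ is odd, $c_n(b)$ is an edge, and by \eqref{rel} the arcs $\gamma_b$ and $\gamma_{\iota b}$ cover its two halves.) Take the points over $x$ in \eqref{iso}, for every $\Gamma$. We see that $\cD_x^\circ$ is the union of $D_x$ and the arcs $\gamma_b$, $b\in B^\nu_x$, and that outside $D_x$ the only coincidences among these arcs are $\gamma_b(1)=\gamma_{\iota b}(1)$. So mapping the edge $b$ of $\cG_x$ to $\gamma_b$ defines a PL homeomorphism $\theta_x$.

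The arc $\rho_x\gamma_b$ depends only on the component of $B^\nu$ containing $b$. Taking connected components in \eqref{iso} gives the same description of $\cD^\circ$ in terms of these arcs. This defines $\theta$, and $\rho_x\theta_x=\theta\sigma_x$ by construction.
\end{proof}

\begin{proposition}\label{disk}
Let $x\in Z$. Then $\cD_x$ is a PL disk, and $\cD_x^\circ$ is either its boundary circle or an arc in that circle. Moreover, the points of $D$ over $Z$ are exactly the nodes of $B$.
\end{proposition}

\begin{proof}
Consider an edge $(C,F)$ of $\cD_x$. The triangles on it are the point strata in $F$. If the edge lies in $\cD_x^\circ$, then $F$ is a point, so there is at most one. Otherwise $F=C$ is a complete curve with $\deg(K_C+\Delta_C)=0$, so there are at most two.

Next consider a vertex $v=(E,F)$, so that $F$ is a fiber of $E\to\widehat E$. The vertices of its link are the connected components of the sets $C\cap F$, where $C$ runs over the components of $\lfloor\Delta_E\rfloor$. The edges of its link are the point strata in $F$. So the link is connected exactly when $F\cap\lfloor\Delta_E\rfloor$ is.

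If $v$ lies on a triangle, its link is therefore connected by Theorem \ref{conn}. All valences in the link are at most two, so it is an arc or a circle. In particular every edge at $v$, and hence every neighbor of $v$, lies on a triangle too. Since $\cD_x$ is connected, it is a PL surface, possibly with boundary, as soon as it contains one triangle.

Suppose it contains none. Then $\cD_x^\circ$ is a nonempty proper subgraph of the connected graph $\cD_x$. So some vertex $v=(E,F)$ of $\cD_x^\circ$ lies on an edge given by a curve $C$ contracted to $x$. This vertex also lies on an edge of $\cD_x^\circ$. Indeed, by Proposition \ref{graphs} an isolated vertex of $\cD_x^\circ$ is a point of $D_x$ outside $B$, and \eqref{node} applied to $C$ rules this out. Thus the link of $v$ has at least two vertices. It is connected by Theorem \ref{conn}, because $C$ does not dominate $\widehat E$. So it has an edge, a contradiction.

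Hence $\cD_x$ is a surface. Every vertex $Q\in D_x$ lies on a triangle, so $Q$ is a node by \eqref{node}. Conversely, \eqref{node} shows that every node lies over $Z$. It follows that the connected graph $\cD_x^\circ\cong\cG_x$ has at least one edge. Each of its edges lies on exactly one triangle, so it is contained in the boundary of $\cD_x$. That boundary is thus nonempty, and $\cD_x$ is a disk by Lemma \ref{cohom}. Finally, a connected subgraph of a circle with at least one edge is an arc or the whole circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the last assertion of Proposition \ref{disk}, the vertices of $\cC(\Delta)$ outside $\cC^\circ$ are the points $x\in Z$. By Definition \ref{defC}, the edges at $x$ are indexed by $D_x\sqcup N_x$ and the triangles at $x$ by $B^\nu_x$. The three sides of the triangle $b$ are the images of $b$ in $D_x$, in $N_x$ and in $\pi_0(B^\nu)$. In other words,
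\begin{equation}\label{glueC}
\cC(\Delta)=\cC^\circ\cup_{\sigma}\coprod_{x\in Z}\Cone(\cG_x).
\end{equation}

For $x\in Z$ the graph $\cG_x\cong\cD_x^\circ$ is a circle or an arc. So $\Cone(\cG_x)$ is a disk, and $\cG_x$ is its boundary or an arc in its boundary. Extend $\theta_x$ over the complementary boundary arc, if there is one, and then over the interior. By Proposition \ref{disk} this gives a PL homeomorphism $\Cone(\cG_x)\to\cD_x$. Since $\rho_x\theta_x=\theta\sigma_x$, these maps and $\theta$ glue to a PL homeomorphism from \eqref{glueC} to \eqref{glueD}.
\end{proof}

\section{Application to a Product of Nodal Curves}\label{example}

\begin{example}
Let $g(u,v)=v^2-u^2-u^3$, and let $C=\{g=0\}$ be the nodal cubic. Put
\[
X=\{g(u,v)=g(z,w)\}\subset\mathbb{A}^4,\qquad
\Delta=X\cap\{g(u,v)=0\}=C\times C .
\]
The singularities of $X$ are two ordinary double points, and the pair is toroidal along $\Delta$. Here $D=\mathbb{A}^2$, and $B$ consists of two pairs of parallel lines, so Theorem \ref{main} applies. The cone over the dual graph of $B$ is a square, and $\iota$ identifies opposite sides by translation. Hence the dual complex of every dlt minimal model is a torus.
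\end{example}

The paragraph preceding \cite[Definition 4.1]{Brown} describes the gluing by identifying two edges of the bases whenever their endpoints are identified. This agrees with Definition \ref{defC} unless an irreducible double curve has more than one branch at a point of $Z$. That happens in the example. There the rule by endpoints, taken literally, would fold the boundary of the square onto an arc and give a space homotopy equivalent to $S^2$. So in general the edges must be glued by $\iota$, as they are in Brown's proof and in ours.

\end{document}
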